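# Back-Reaction on a (2+1)-Dimensional Toroidal Universe without the Adiabatic Approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a massless, conformally coupled scalar field on a homogeneous universe $T^2\times\mathbf R$ whose area and shape both evolve. Seriu found that the Casimir energy destabilizes this universe, using the energy-momentum tensor of a static torus as the source. We remove that approximation. On any compact part of its lifetime, every trajectory of his model is approximated, with all derivatives, by exact solutions of the semiclassical Einstein equation in Hadamard states. For a torus of size $\epsilon^{-2}$ in Planck units the error is $O(\epsilon)$. The estimate holds for $O(1/\epsilon)$ light-crossing times, over which the back-reaction is an effect of order one.

We also determine the fate of these trajectories. The area always vanishes after a finite proper time. The thinning of the torus, previously regarded as universal, is intermittent: almost every trajectory becomes arbitrarily thin, but returns infinitely often to a fixed compact set of shapes.

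# 1. Introduction

The vacuum energy of a field on a closed space depends on the global shape of that space. In general relativity the shape is dynamical, so this energy acts on it as a force. The effect is described by the semiclassical Einstein equation
$$G_{\alpha\beta}=\kappa\langle T_{\alpha\beta}\rangle . \tag{1}$$
We work in 2+1 dimensions with $\hbar=c=1$, so that $\kappa$ is the Planck length.

The toroidal universe is a convenient testing ground, since its classical dynamics reduces to that of the area and the Teichmüller parameter $\tau$ [1]. Seriu [2] added the Casimir energy of a conformal scalar field. From numerical integration and an asymptotic argument he concluded that the torus shrinks and grows ever thinner. His source term is evaluated at constant $\tau$, so his trajectories are not self-consistent solutions of eq. (1). He pointed this out, and noted that an instability found in this way calls for an analysis beyond the adiabatic approximation.

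Recent work on toroidal cosmology still uses a quasi-static or perturbative Casimir source [3], and adiabaticity is also an assumption in Herdegen's account of Casimir forces [4]. Exact solutions of eq. (1) have been constructed for isotropic cosmologies [5][6] and for static spacetimes [7]. Tensor perturbations of Minkowski space have been treated at the linear level [8]. We know of no published theorem that connects the Casimir-driven motion of a modulus with exact solutions of eq. (1). The aim of this paper is to prove one.

There are four difficulties. First, the spacetime is in general not conformally flat when $\tau$ moves, so $\langle T_{\alpha\beta}\rangle$ depends on the entire history of $\tau$. Second, the Casimir force needs a large number of light-crossing times to act. Perturbation theory on a fixed spacetime region therefore does not reach the effect, and any quanta created circle the torus and act back many times. Third, eq. (1) has runaway modes, which are usually avoided by reducing the order of the equation [9], that is, by changing it. Fourth, the constant mode of the field has no ground state.

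We keep the history dependence and the constant mode exactly. The second and third difficulties are met by an energy inequality in which the energy stored in the field controls the acceleration of $\tau$. This gives an inverse of the linearized equation that contains no runaway and is bounded uniformly in the size of the torus.

In §2 we derive the exact equations. In §3 we prove the existence theorem (Theorem 1). In §4 we determine the final behavior of the trajectories (Theorem 2), which corrects the picture of [2]. Section 5 contains discussions. Three technical steps are given in the Appendix.

# 2. Quantum field theory on an evolving torus

### (a) Modes of the scalar field

We consider the metrics
$$g=a^2\bar g,\qquad \bar g=-d\eta^2+h,\qquad h=\frac{|d\xi^1+\tau\,d\xi^2|^2}{\tau_2}, \tag{2}$$
where $\xi\in\mathbf R^2/\mathbf Z^2$, and $a>0$ and $\tau=\tau_1+i\tau_2$ depend on $\eta$. The area is $V=a^2$. For $0<\epsilon\le1$ we change variables to
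$$s=\epsilon\eta,\qquad a=\frac{\kappa r^2}{8\epsilon^2}. \tag{3}$$
A dot denotes $d/ds$.

The upper half-plane carries the Poincaré metric. We represent a tangent vector $\delta\tau$ by its orthonormal components $\delta\tau/\tau_2\in\mathbf R^2$. We write $\nabla_s$ for the covariant derivative along $\tau(s)$, and put
$$v=\dot\tau/\tau_2,\qquad q=|v|^2/16 .$$
The scalar curvature of $\bar g$ is $\bar R=8\epsilon^2q$.

For $k\in2\pi\mathbf Z^2$ let $\omega_k^2=h^{ab}k_ak_b$. For $k\ne0$ the vector $n_k=\operatorname{grad}\ln\omega_k^2$ has unit length and is homogeneous of degree zero in $k$. It runs through the whole unit circle as the direction of $k$ varies.

The field obeys $(\Box-R/8)\psi=0$. Its modes are $a^{-1/2}\chi_k(s)e^{ik\cdot\xi}$, where $\chi_{-k}=\chi_k$ and
$$\epsilon^2\ddot\chi_k+(\omega_k^2+\epsilon^2q)\chi_k=0,\qquad \epsilon(\chi_k\dot{\bar\chi}_k-\dot\chi_k\bar\chi_k)=i . \tag{4}$$
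A choice of modes defines a pure, translation-invariant, quasi-free state. The function $X_k=|\chi_k|^2$ satisfies
$$\epsilon^2(2X_k\ddot X_k-\dot X_k^2)+4(\omega_k^2+\epsilon^2q)X_k^2=1 . \tag{5}$$

In the states constructed below, every summand that we need has the form
$$f(k)=f_1(k)+f_{-1}(k)+O(|k|^{-3}), \tag{6}$$
and so do its time derivatives and variations. Here $f_j$ is even, smooth for $k\neq0$ and homogeneous of degree $j$. By Poisson summation, as $\xi\to0$ the series $\sum_kf(k)e^{ik\cdot\xi}$ consists of terms homogeneous of degrees $-3$ and $-1$, a constant, and $o(1)$. We denote the constant by $\sum^{\rm ren}f$. This linear functional does not depend on the metric. It is the ordinary sum if $f_{\pm1}=0$, and it is continuous in finitely many derivatives of $f_{\pm1}$ on the unit circle.

For a Hadamard state this prescription is the standard point-splitting renormalization. Indeed, in three dimensions the Hadamard parametrix is a smooth function divided by the square root of the world function, with no logarithm and no anomaly [10]. Since $\xi\to-\xi$ is an isometry, the parametrix, its time derivatives and its second spatial derivatives expand at equal times in homogeneous terms of odd degree in $\xi$. Subtracting them leaves exactly the constant term. Hence $\langle T_{\alpha\beta}\rangle$ is $\sum^{\rm ren}$ of the classical tensor evaluated on the modes. Its mixed time-space components vanish by the same symmetry.

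### (b) The exact and the adiabatic equations

The classical tensor
$$T_{\alpha\beta}[g,\psi]=\partial_\alpha\psi\partial_\beta\psi-\tfrac12g_{\alpha\beta}(\partial\psi)^2+\tfrac18(G_{\alpha\beta}+g_{\alpha\beta}\Box-\nabla_\alpha\nabla_\beta)\psi^2$$
obeys $T[g,a^{-1/2}\chi]=a^{-1}T[\bar g,\chi]$. Also, $G/\kappa$ is its value on the constant $\psi=\sqrt{8/\kappa}$. Eq. (1) is therefore equivalent to
$$T[\bar g,r/\epsilon]=\langle T[\bar g,\chi]\rangle .$$
After averaging over the torus, the components of $T[\bar g,\chi]$ are
$$T^\alpha{}_\alpha=\tfrac12\chi(\bar\Box-\bar R/8)\chi,\qquad T_{\eta\eta}=\tfrac12(\epsilon^2\dot\chi^2+\partial^a\chi\partial_a\chi-\epsilon^2q\chi^2),$$
$$(T^a{}_b)_{\rm tf}=(\partial^a\chi\partial_b\chi)_{\rm tf}+\tfrac{\epsilon^2}{16}\,\partial_s(\chi^2h^{-1}\dot h)^a{}_b ,$$
where "tf" denotes the trace-free part.

Identify $\delta\tau$ with the matrix $h^{-1}\delta h$. Then $\omega_k^2n_k$ corresponds to $-2(k^ak_b)_{\rm tf}$, and $\nabla_sv$ to $\partial_s(h^{-1}\dot h)$. Eq. (4) gives $\epsilon^2|\dot\chi_k|^2=\frac12\epsilon^2\ddot X_k+(\omega_k^2+\epsilon^2q)X_k$. With $\Phi=\sum^{\rm ren}X_k$, eq. (1) becomes
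$$\ddot r+qr=0, \tag{7a}$$
$$F:=\tfrac18\nabla_s\big[(r^2-\epsilon^2\Phi)v\big]+\sum\nolimits^{\rm ren}\omega_k^2X_kn_k=0, \tag{7b}$$
$$\mathcal H:=-\tfrac14\partial_s^2(r^2-\epsilon^2\Phi)+\sum\nolimits^{\rm ren}\omega_k^2X_k=0 . \tag{7c}$$
No approximation has been made. Eq. (7a) and the derivative of eq. (5) give the Bianchi identity
$$\dot{\mathcal H}=\tfrac12\,v\cdot F . \tag{8}$$

The adiabatic approximation sets $X_k=1/2\omega_k$ and drops $\epsilon^2\Phi$. Poisson summation gives $\sum^{\rm ren}\omega_k/2=-U$, where
$$U(\tau)=\frac1{4\pi}\sum_{(m_1,m_2)\ne0}\frac{\tau_2^{3/2}}{|m_1+m_2\tau|^3}. \tag{9}$$
Then $F$ and $\mathcal H$ reduce to local expressions $F_0$ and $\mathcal H_0$, which also obey eq. (8). The equations become
$$\ddot r+qr=0,\qquad \nabla_s(r^2v)=16\operatorname{grad}U,\qquad qr^2-\dot r^2=2U . \tag{10}$$
These are eqs. (21)–(24) of [2], written in conformal time, with the constant $\alpha$ of that paper equal to $2\kappa$. The parameter $\epsilon$ has disappeared, so the Casimir force is of order one in these variables.

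# 3. Exact back-reaction on the topological degrees of freedom

**Theorem 1.** *Let $(r_0,\tau_0)$ be any solution of eq. (10) with $r_0>0$, and let $I$ be a compact subinterval of its interval of existence. There are constants $\epsilon_0>0$ and $C_j$ with the following property. For each $0<\epsilon\le\epsilon_0$ there are smooth functions $(r,\tau)$ on $I$, and a pure, translation-invariant, quasi-free Hadamard state on the spacetime (2), (3), for which eq. (1) holds exactly. For all $j\ge0$ and $k\ne0$,*
$$\|r-r_0\|_{C^j(I)}+\|\tau-\tau_0\|_{C^j(I)}\le C_j\epsilon,\qquad \|2\omega_kX_k-1\|_{C^j(I)}\le C_j\frac{\epsilon^2}{|k|^2}. \tag{11}$$

The proof occupies this section. Constants are independent of $\epsilon$ and $k$.

### (a) The choice of the state

After a translation of $s$, let $I=[s_1,s_2]$, and let the given solution exist on $[0,s_3]$ with $0<s_1<s_2<s_3$. Extend $\tau_0$ to a smooth curve on $\mathbf R$ that is constant near each of $\pm\infty$. We look for $\tau=\tau_0+w$ on $(-\infty,s_3]$, and impose eq. (1) only on $I$. The earlier part of the curve serves to prepare the state, a device also used in [6].

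Put
$$|w|_j=\sup_{s\le s_3}e^{-s}\sum_{i\le j}|w^{(i)}(s)| .$$
We call $w$ *admissible* if all these norms are finite and $|w|_d$ is below a small fixed bound. The integer $d$ is independent of $j$, and will be enlarged finitely many times.

A function $c(s)$ depending on $w,\epsilon,k$ is called *tame* if its variations of order $p=0,1,2$ satisfy, for all $j$ and all admissible $w$,
$$\|\delta^pc[w_1,\dots,w_p]\|_{C^j}\le C_j\Big\{(1+|w|_{j+d})\prod_l|w_l|_d+\sum_i|w_i|_{j+d}\prod_{l\ne i}|w_l|_d\Big\}. \tag{12}$$
Tameness is preserved by sums, products, differentiation, composition with smooth functions, and solving linear differential equations on a compact interval [11].

Given $w$, we make the following choices.

* The function $r$ solves eq. (7a) on $[0,s_3]$, with the same data as $r_0$ at $s=0$.
* The constant mode is $\chi_0=\epsilon^{-1/2}\zeta$, where $\ddot\zeta+q\zeta=0$, $\zeta(0)=1/\sqrt2$ and $\dot\zeta(0)=-i/\sqrt2$.
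* For $k\ne0$, the mode $\chi_k$ has positive frequency as $s\to-\infty$.

Then $r$ and $\zeta$ are tame, and $r$ is bounded away from zero.

**Lemma 1.** *This state is Hadamard. For $k\neq0$,*
$$x_k:=2\omega_kX_k=1-\frac{\epsilon^2}{2|k|^2}Q_k+\frac{\epsilon^4}{|k|^4}R_k , \tag{13}$$
*where $Q_k$ is a smooth function of $k/|k|$ and of $(\tau,\dot\tau,\ddot\tau)$. Both $Q_k$ and $R_k$ satisfy eq. (12), even with $|\cdot|_j$ on the left.*

The proof is in Appendix A. Substituting eq. (13) in eq. (7), and using $\epsilon^2X_0=\epsilon|\zeta|^2$, we obtain on $I$
$$F=F_0+\epsilon\,(\text{tame}),\qquad \mathcal H=\mathcal H_0+\epsilon\,(\text{tame}). \tag{14}$$
The remainders lose derivatives, so eq. (14) alone does not give a solution. We must invert the full linearization of $F$.

### (b) The linearized equation

Let $\delta\tau=\tau_2u$. For $k\ne0$ write
$$\delta X_k=X_k\big(y_k-\tfrac12n_k\cdot u\big),\qquad \lambda_k=\dot X_k/X_k .$$
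We often omit the index $k$. The variation of eq. (5) is
$$\big[1+(\epsilon X\partial_s)^2\big](\delta X/X)=-2X^2(\omega^2n\cdot u+\epsilon^2\delta q).$$
Hence $y$ is the retarded solution of $[1+(\epsilon X\partial_s)^2]y=\frac12\epsilon^2X^2Au$, where
$$Au=(\partial_s^2+\lambda\partial_s)(n\cdot u)+\frac{1-x^2}{\epsilon^2X^2}\,n\cdot u-4\,\delta q .$$
For small $\epsilon$, Lemma 1 shows that $(|k|X)^{\pm1}$ and $\lambda$ are tame, and that $Au$ is $n\cdot\ddot u$ plus a first-order expression with tame coefficients.

Define $y_j=X^{-j}(X\partial_s)^jy$ and $A_j=X^{-j-2}(X\partial_s)^jX^2A$. Then
$$y_{j+1}=\dot y_j+j\lambda y_j,\qquad y_j+\epsilon^2X^2y_{j+2}=\tfrac12\epsilon^2X^2A_ju . \tag{15}$$

The terms of $\delta F$ that contain $y$ are $\sum^{\rm ren}[\omega^2Xn\,y-\frac18\epsilon^2\nabla_s(Xyv)]$. By eq. (15),
$$\omega^2Xy=\frac{\epsilon^2X}{8}Au-\frac{\epsilon^2X}{4}\Big(y_2+\frac{1-x^2}{\epsilon^2X^2}\,y_0\Big).$$
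Therefore
$$\delta F=Lu:=m\ddot u+Bu+\sum_{k\ne0}N_ku,\qquad N_ku=-\frac{\epsilon^2}4X\,(n\,y_2+b_1y_1+b_0y_0), \tag{16}$$
with tame vectors $b_0,b_1$. The matrix
$$m=\tfrac18(r^2-\epsilon^2\Phi)\mathbf 1+\tfrac18\epsilon^2\sum\nolimits^{\rm ren}_{k\ne0}X\,n\otimes n$$
is tame and symmetric, and uniformly positive for small $\epsilon$. The operator $B$ is a first-order differential operator plus finitely many terms $c(s)\int_0^s(c'\cdot u+c''\cdot\dot u)$, which come from $\delta r$ and $\delta\zeta$. All its coefficients are tame.

We extend $L$ to the whole line without changing $Lu$ on $I$. First, we multiply $m-\mathbf 1$ and $B$ by a cutoff that equals 1 on $I$ and is supported in $(0,s_3)$. Second, between $s_2$ and $s_3$ we cut off $w$, $x_k-1$, $b_0$, $b_1$ and the lower-order coefficients of $A$. This second step does not affect $I$, because $y$ is retarded. Eq. (15) is kept as the definition of the $y_j$. We now have $|\lambda_k|\le C\operatorname{sech}s$ on $\mathbf R$.

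For $\gamma\ge1$ let $H^j$ be the space with norm
$$\|u\|_j^2=\sum_{i\le j}\int_{\mathbf R}e^{-2\gamma s}|u^{(i)}|^2ds .$$
We have $\|u\|_0\le\gamma^{-1}\|\dot u\|_0$ and $|u|_j\le C\|u\|_{j+1}$.

By eq. (15), the complex amplitude $Z_j=\epsilon X^{1/2}y_{j+1}+iX^{-1/2}y_j$ satisfies
$$\dot Z_j+(j+\tfrac12)\lambda Z_j-\frac{i}{\epsilon X}Z_j=\frac\epsilon2X^{1/2}A_ju, \tag{17a}$$
and hence
$$\partial_s|Z_j|^2+(2j+1)\lambda|Z_j|^2=\epsilon^2Xy_{j+1}A_ju . \tag{17b}$$
Integrating eq. (17a) gives $|y_{j+1}(s)|\le C\int_{-\infty}^s|A_ju|$. Eq. (15) then gives $\|y_j\|_0\le C_w\epsilon^2|k|^{-2}\|u\|_{j+3}$. So the sum in eq. (16) and the sums below converge absolutely, and $L$ is bounded from $H^{j+5}$ to $H^j$.

The runaway is visible in eq. (16). If we freeze the coefficients, drop the lower-order terms and take $u\propto e^{zs}$, then $L$ becomes
$$z^2\Big[m-\frac{\epsilon^2}8\sum_{k\ne0}X\frac{\epsilon^2X^2z^2}{1+\epsilon^2X^2z^2}\,n\otimes n\Big].$$
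Since $\sum X_k$ diverges, this matrix is singular at a large positive $z$. Working in $H^j$ with fixed $\gamma$ excludes that mode, as Dirac's final condition does for the radiating electron [12].

### (c) The energy inequality

**Lemma 2.** *One can fix $\gamma$ so that, for all small $\epsilon$ and all admissible $w$, the operator $L$ is a bijection of $H^\infty$, and*
$$\|L^{-1}f\|_{J+1}\le C_J\big(\|f\|_J+|w|_{J+d}\|f\|_0\big)\qquad(J\ge0). \tag{18}$$
*The smallness required of $\epsilon$ does not depend on $J$.*

*Proof.* Fix $J\ge1$ and put $\Theta=(1+|w|_{J+d})^{1/J}$. Enlarge $d$ by three. By interpolation, a product of our coefficients carrying $i\le J+3$ derivatives in total is then $O(\Theta^{\max(i-3,0)})$. For $u\in H^\infty$ and $0\le j\le J$ define
$$E_j^2=\sum_{k\ne0}\|Z_{k,j}\|_0^2,\qquad \mathcal N_j=\|u\|_{j+1}+\epsilon^2\|u\|_{j+2}+E_j,\qquad \mathcal R_j=\sum_{l<j}\Theta^{j-l}\mathcal N_l .$$
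In particular $\mathcal R_0=0$.

We call $\Gamma=\sum_{i\le j+1}c_i\cdot u^{(i)}$ a *lower-order term* if each $c_i$ is a sum of such products with at most $j+2-i$ derivatives. It satisfies
$$\|\Gamma\|_0\le C(\|u\|_{j+1}+\mathcal R_j),\qquad \|\Gamma\|_1\le C(\|u\|_{j+2}+\mathcal R_j). \tag{19}$$
An example is $A_ju-n\cdot u^{(j+2)}$.

Let $\rho=\exp(-2\gamma s-K\int_0^s\operatorname{sech})$, where $K=K_j\geq0$ and $K_0=0$. This weight is comparable to $e^{-2\gamma s}$. We claim that, for suitable $\gamma$ and $K_j$,
$$\Pi_j:=\int\rho\,u^{(j+1)}\cdot\partial_s^jLu\;\ge\;c\,\mathcal N_j^2-C\mathcal R_j^2 . \tag{20}$$

*The local part.* After an integration by parts, $m\ddot u+Bu$ contributes
$$\tfrac12\int\rho\,(2\gamma+K\operatorname{sech}s)\;u^{(j+1)}\cdot m\,u^{(j+1)}$$
and an error. For $j=0$ the error is at most $C\|u\|_1^2$. Here $C$ is independent of $\gamma$, since the integral terms of $B$ are retarded. For $j\ge1$ the error is at most
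$$C'\int\rho\operatorname{sech}s\;|u^{(j+1)}|^2+C\|u\|_{j+1}\mathcal R_j ,$$
with $C'$ independent of $K$.

*The modes.* By the first relation in eq. (15),
$$\partial_s^jN_ku=-\frac{\epsilon^2}4\Big[\partial_s(Xn\,y_{j+1})+X\sum_{l\le j+1}c_ly_l\Big],$$
where $c_l$ carries at most $j+2-l$ derivatives. We integrate the first term by parts and use eq. (17b). The contribution of the mode $k$ to $\Pi_j$ is
$$\frac14\int\rho\big(2\gamma+K\operatorname{sech}s+(2j+1)\lambda\big)|Z_j|^2+\epsilon^2\!\int\rho Xy_{j+1}\Gamma_k-\frac{\epsilon^2}4\sum_{l\le j}\int\rho Xy_l\,c_l\cdot u^{(j+1)}. \tag{21}$$
Here $\Gamma_k$ is a lower-order term, whose coefficients may include $\dot\rho/\rho$.

We have $|y_l|\le X^{1/2}|Z_l|$ and $\sum|k|^{-3}<\infty$. So the last term of eq. (21), summed over $k$, is at most $C\epsilon^2\|u\|_{j+1}(E_j+\mathcal R_j)$.

We estimate the middle term in two ways. Since $\epsilon X^{1/2}|y_{j+1}|\le|Z_j|$, it is at most
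$$C\epsilon|k|^{-1/2}\|\Gamma_k\|_0\|Z_j\|_0 .$$
Writing $y_{j+1}=\dot y_j+j\lambda y_j$ and integrating by parts, we see that it is also at most
$$C\epsilon^2|k|^{-3/2}\|\Gamma_k\|_1\|Z_j\|_0 .$$
We use the first bound for $|k|\le\Lambda$ and the second for $|k|>\Lambda$, where $\Lambda\ge1$. By Cauchy–Schwarz and eq. (19), the sum over $k$ is at most
$$C\big(\Lambda^{1/2}\epsilon\|u\|_{j+1}+\Lambda^{-1/2}\epsilon^2\|u\|_{j+2}+\Lambda^{1/2}\mathcal R_j\big)E_j .$$

*The choice of constants.* For $j=0$ we fix $\gamma$ so large that it dominates the local error and $|\lambda|$. For $j\ge1$ we keep this $\gamma$, and choose $K_j$ so large that it dominates the $C'$ term and $(2j+1)|\lambda|\cosh s$. In both cases
$$\Pi_j\ge c\big(\|u^{(j+1)}\|_0^2+E_j^2\big)-C\Big[\Lambda^{-1/2}\mathcal N_j+\Lambda^{1/2}\big(\epsilon\|u\|_{j+1}+\mathcal R_j\big)\Big]\mathcal N_j . \tag{22}$$

The positive terms do not yet contain the acceleration. Appendix B shows that the field energy controls it:
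$$\epsilon^2\|u\|_{j+2}\le C\big(E_j+\epsilon\|u\|_{j+1}+\mathcal R_j\big). \tag{23}$$
Thus $\mathcal N_j\le C(\|u^{(j+1)}\|_0+E_j+\mathcal R_j)$. Fixing $\Lambda$ large in eq. (22), we find
$$\Pi_j\ge c\,\mathcal N_j^2-C\big(\epsilon^2\|u\|_{j+1}^2+\mathcal R_j^2\big).$$
For $j=0$ we absorb the $\epsilon^2$ term by taking $\epsilon$ small. The constants in this case do not involve $J$. For $j\ge1$ no further smallness is needed, because
$$\epsilon^2\|u\|_{j+1}^2\le C\epsilon^2\|u\|_{j+2}\|u\|_j\le C\mathcal N_j\mathcal R_j .$$
This proves eq. (20). The case $j=0$ shows that $L$ is injective.

*Existence.* Let $f\in H^\infty$ and $0<\alpha\le1$. The bilinear form
$$\int e^{-2\gamma s}\big(\alpha\,u^{(5)}\cdot\tilde u^{(5)}+Lu\cdot\dot{\tilde u}\big)$$
is bounded on $H^5$, and it is coercive by eq. (20) with $j=0$. Since $\partial_s:H^5\to H^4$ is onto, the Lax–Milgram theorem gives a solution of
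$$\alpha(2\gamma-\partial_s)^4u^{(5)}+Lu=f .$$
The first operator is an isomorphism $H^{i+9}\to H^i$, while $L$ loses at most five derivatives. Hence $u\in H^\infty$.

In the pairing (20), the added term is nonnegative for $j=0$. For $j\ge1$ it is at least
$$\alpha\big(c\|u\|_{j+5}^2-C\|u\|_{j+5}\|u\|_{j+4}\big)\ge-C\|u\|_j^2 ,$$
by interpolation. Thus $\mathcal N_j\le C(\|f\|_j+\mathcal R_j)$, uniformly in $\alpha$. Induction and interpolation give
$$\mathcal N_J\le C\sum_{j\le J}\Theta^{J-j}\|f\|_j\le C\big(\|f\|_J+\Theta^J\|f\|_0\big).$$
A weak limit as $\alpha\to0$ solves $Lu=f$ and satisfies eq. (18). ∎

### (d) The nonlinear equation

By eq. (8), it suffices to find a zero of
$$\mathcal F(w)=\big(F|_I,\ \mathcal H(s_1)\big),\qquad w\in H^\infty .$$
Every $w$ in a small ball of $H^{d+1}$ is admissible. Let $\mathcal E$ be an extension operator from $I$, bounded in all Sobolev norms and with values of fixed compact support. By Lemma 2, $\Psi=\tau_2L^{-1}\mathcal E$ is a right inverse of $F'(w)$ that obeys eq. (18).

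To include the constraint, solve the first two equations of (10) on $[0,s_3]$ with the data of $(r_0,\tau_0)$ at $s=0$, except that $v(0)$ is multiplied by $1+t$. Let $w_*$ be a compactly supported extension of $\partial_t\tau|_{t=0}$. Since $\mathcal H_0=\frac12(qr^2-\dot r^2)-U$ is conserved along these solutions,
$$F_0'(0)w_*=0\ \text{ on }I,\qquad \mathcal H_0'(0)w_*=qr^2\big|_{s=0}>0 .$$

Put $\hat w=w_*-\Psi F'(w)w_*$, so that $F'(w)\hat w=0$ on $I$. By eq. (14), after enlarging $d$, the number $\mathcal H'(w)\hat w$ differs from $\mathcal H_0'(0)w_*$ by $O(\epsilon+\|w\|_d)$. It is therefore bounded away from zero for small $\epsilon$ and $w$ in a small ball. A right inverse of $\mathcal F'(w)$ is
$$(f,c)\longmapsto\Psi f+\frac{c-\mathcal H'(w)\Psi f}{\mathcal H'(w)\hat w}\;\hat w .$$

Choose $d_1$ so that $\mathcal H'(w)$ is uniformly bounded on $H^{d_1}$, and give the target the norms $[(f,c)]_j=\|f\|_{H^{j+d_1}(I)}+|c|$. After a last enlargement of $d$, the hypotheses (C1)–(C3) of Appendix C hold uniformly in $\epsilon$. Eq. (14) also gives $[\mathcal F(0)]_j\le C_j\epsilon$.

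For $\epsilon\le b\le1$, consider the rescaled map $w\mapsto(b/\epsilon)\mathcal F(\epsilon w/b)$. By eq. (12) it satisfies (C1)–(C3) uniformly in $\epsilon$ and $b$. Its value at $0$ is $O(b)$. We fix $b$ so small that Appendix C applies, and obtain a zero of $\mathcal F$ with $\|w\|_j\le C_j\epsilon$ for all $j$. Eq. (7a) and Lemma 1 give the rest of eq. (11) and the Hadamard property. Theorem 1 is proved. ∎

# 4. The final behavior of the torus

The parameter $\tau_2$ is not modular invariant, so $\tau_2\to0$ does not by itself mean that the torus is thin. We use instead
$$Y=\frac{\text{area}}{(\text{length of the shortest closed geodesic})^2}=\max_{M\in SL(2,\mathbf Z)}\operatorname{Im}M\tau .$$
The sets $\{Y\le\text{const}\}$ are compact in the moduli space. Below, "almost every" refers to Lebesgue measure on the initial data satisfying the constraint. Limits are taken at the future end of the solution.

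**Theorem 2.** *The maximal solutions of eq. (10) have the following properties.*

*(i) Every solution has a finite proper lifetime. Its area has a single maximum and tends to zero at both ends.*

*(ii) If $\tau$ moves up the imaginary axis, then $Y\to\infty$ and $V=Y^{-1/3+o(1)}$.*

*(iii) For almost every solution, $\limsup Y=\infty$.*

*(iv) There is an absolute constant $Y_0$ such that $\liminf Y\le Y_0$ for almost every solution.*

*Proof.* The constraint implies $v\ne0$. Let $\ell$ be hyperbolic arclength along $\tau$, and let a prime now denote $d/d\ell$. Put
$$e=\frac v{|v|},\qquad \beta=-\frac{4\dot r}{r|v|},\qquad P=r^2|v|,\qquad \mathbf f=\operatorname{grad}\ln U .$$
Each term of eq. (9) has a logarithmic gradient of length $3/2$, so $|\mathbf f|\le3/2$. Eq. (10) implies $\partial_s^2(r^2)=-4U$, and gives
$$\nabla_\ell e=\tfrac12(1-\beta^2)\,\mathbf f^\perp,\qquad \beta'=(1-\beta^2)\big(\tfrac14-\tfrac12\beta\,\mathbf f\cdot e\big), \tag{24}$$
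where $\mathbf f^\perp$ is the part of $\mathbf f$ normal to $e$. It also gives
$$\begin{gathered}(\ln r)'=-\tfrac14\beta,\qquad P^2(1-\beta^2)=32r^2U,\\ (\ln P)'=\tfrac12(1-\beta^2)\,\mathbf f\cdot e,\qquad(\beta P)'=\tfrac14(1-\beta^2)P .\end{gathered} \tag{25}$$

Eq. (24) defines a complete flow on the product of the unit tangent bundle of the moduli space with $-1<\beta<1$. We give this space the product of the Liouville measure and $d\beta$, which is finite. The divergence of the flow is
$$\big[\ln(1-\beta^2)\big]'-(1-\beta^2)\,\mathbf f\cdot e=\Big[\ln\frac{1-\beta^2}{P^2}\Big]', \tag{26}$$
and it is bounded.

(i) We have $\partial_s^2(r^2)\le-4\min U<0$. So $r^2$ is strictly concave, the range of $s$ is bounded, and $r$ is bounded. The proper time is therefore finite.

Since $\beta P$ increases, $\beta$ eventually has one sign. If $\int^\infty|\beta|\,d\ell$ were finite, the Lipschitz function $\beta$ would tend to 0. Eq. (24) would then give $\beta'\to1/4$, which is impossible. As $r$ is bounded, it follows that $\beta>0$ eventually and $r\to0$. Time reversal treats the other end.

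For later use, note that $\beta'\ge\frac14(1-\beta^2)(1-3\beta)$ when $\beta>0$. Hence $\liminf\beta\ge1/3$, and $r^2=O(e^{-\ell/7})$.

(ii) The Fourier expansion of the Eisenstein series [13] gives
$$U=c_1\tau_2^{3/2}+c_2\tau_2^{-1/2}+O(e^{-2\pi\tau_2})\qquad(\tau_2\to\infty),$$
with $c_1>0$, and it may be differentiated. The imaginary axis is invariant by reflection symmetry. On it $\tau_2\propto e^\ell$ and $\mathbf f\cdot e\to3/2$, so $\beta\to1/3$. The claim follows from $(\ln V)'=-\beta$.

(iii) Suppose that $Y$ is bounded for $\ell\ge0$. Then $U$ is bounded. Also $P$ is bounded below, because $\beta P$ is increasing and eventually positive. So $1-\beta=O(r^2)$ by eq. (25). The initial point therefore lies in one of the sets
$$S_N=\{\,Y\le N\ \text{ and }\ 1-\beta\le Ne^{-\ell/7}\ \text{ for all }\ell\ge0\,\}.$$
Uniformly on $S_N$, eq. (25) gives $P/P(0)\asymp1$ and $r^2/r(0)^2\asymp e^{-\ell/2}$. Hence $1-\beta\le Ce^{-\ell/2}$, and by eq. (26) the Jacobian of the flow is at least $ce^{-\ell/2}$.

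Let $\mathcal G_T$ be the set of unit vectors whose geodesics keep $Y\le N+1$ for a length $T$. By eq. (24), the curvature of our trajectories tends to zero uniformly. For large $\ell$, the image of $S_N$ thus lies in $\mathcal G_T\times\{1-\beta\le Ce^{-\ell/2}\}$. Comparing volumes gives
$$\operatorname{vol}S_N\le C\operatorname{vol}\mathcal G_T ,$$
with $C$ independent of $T$. The geodesic flow of the modular surface is ergodic [14], so the right-hand side tends to zero as $T\to\infty$.

(iv) Suppose that $Y>Y_0>1$ for all large $\ell$. The horoballs on which $Y>1$ are disjoint. After one modular transformation we therefore have $\tau_2>Y_0$ for all large $\ell$.

Write $e=(\sin\vartheta,\cos\vartheta)$ with $|\vartheta|\le\pi$. Then $(\ln\tau_2)'=\cos\vartheta$ and
$$\vartheta'=\big[1-\tfrac12(1-\beta^2)\mathbf f_2\big]\sin\vartheta+\tfrac12(1-\beta^2)\,\mathbf f_1\cos\vartheta .$$
The bracket is at least $1/4$. By the Fourier expansion, the last term is bounded from $\ell$ onward by
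$$\Delta(\ell)=C\sup_{\tilde\ell\ge\ell}e^{-\tau_2(\tilde\ell)} .$$
We fix $Y_0$ so large that $\Delta\le1/16$.

If $|\vartheta(\ell)|\ge\arcsin8\Delta(\ell)$ at some large $\ell$, then $|\vartheta|$ increases until it is trapped within $\pi/6$ of $\pi$. This gives $\tau_2\to0$, a contradiction. So $|\vartheta|<\arcsin8\Delta\le\pi/6$ for all large $\ell$. It follows that $\tau_2\ge ce^{\ell/2}$, and then that $|\vartheta|\le e^{-\ell^2}$ eventually.

The set $\{Y>Y_0,\ |\vartheta|\le e^{-N^2}\}$ has measure $O(e^{-N^2})$. Since the divergence is bounded, its preimage under the flow at $\ell=N$ has measure $O(e^{CN-N^2})$. The Borel–Cantelli lemma completes the proof. ∎

By eq. (24), the geodesic curvature of $\tau$ is at most $3/4<1$. Such a curve is a quasi-geodesic and converges to a point of the ideal boundary. This accounts for the behavior $\tau_2\to0$, $\tau_1\to$ const observed in [2]. By (iv), however, the solutions with $Y\to\infty$ form a null set.

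Applying Theorem 1 to a sufficiently long compact interval, we obtain a statement about eq. (1) itself.

**Corollary.** *For almost every initial datum of eq. (10), every integer $N$ and all sufficiently small $\epsilon$, there is an exact solution of eq. (1), in a Hadamard state, with initial geometric data within $O(\epsilon)$ of the given ones and with the following properties. The ratio $Y$ exceeds $N$ and returns below $Y_0+1$ at least $N$ times. The area falls below $1/N$ of its initial value. Throughout, the curvature is $O(\epsilon^6/\kappa^2)$ and every non-contractible loop of the torus is longer than $c\kappa/\epsilon^2$.*

The last two bounds follow from eqs. (3) and (11). Their constants depend on the datum and on $N$.

# 5. Discussions

The Casimir-driven deformation and contraction of the torus found in [2] occur in the exact semiclassical theory, at curvatures arbitrarily far below the Planck scale. Particle creation, the memory of the field and its constant mode are all included, and the order of the equation has not been reduced. The universality of the thinning holds in a weaker form than was proposed: almost every trajectory reaches arbitrarily thin shapes, and almost none stays thin.

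The error in Theorem 1 is of the order of $(\kappa/a)^{1/2}$. The only term of that order in eq. (14) is $\epsilon|\zeta|^2$. It comes from the constant mode, which the normalization (4) does not allow to vanish. The other modes correct the static Casimir force only at order $\epsilon^2$.

Let us note the limits of these results. Theorem 1 asserts existence. It does not assert uniqueness, or stability under arbitrary changes of the state, which may excite the runaway mode. The threshold $\epsilon_0$ depends on the interval $I$, so for fixed $\epsilon$ we do not follow the exact solution all the way to $V=0$. Finally, the metric is homogeneous, although all modes of the field are retained. An extension to $T^3\times\mathbf R$, relevant to the models of [3], would have to include the logarithmic terms of the Hadamard expansion in the energy inequality.

# Appendix

### A. Proof of Lemma 1

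Expansions of the type (13) are familiar from the theory of adiabatic vacua [15]. What we need is their uniform dependence on the metric.

Put $\mu=\epsilon/|k|$, $\nu=\omega_k/|k|$, $\sigma=\int\nu\,ds$ and $D=\partial_\sigma$. The function $\sqrt{2\omega_k}\,\chi_k$ is annihilated by $D^2+\mu^{-2}+Q$, where
$$Q=q\nu^{-2}-\nu^{-1/2}D^2\nu^{1/2}.$$
This $Q$ is tame in the norms $|\cdot|_j$. In particular $Q=O(e^s)$, so Volterra iteration gives the positive-frequency mode, with $x-1=O(e^s)$ together with its derivatives. Eq. (5) becomes
$$x^2=1-\mu^2\big[Qx^2+\tfrac12xD^2x-\tfrac14(Dx)^2\big]. \tag{A1}$$
Differentiating, we get $\mathcal Px=0$, where
$$\mathcal P=\big(1+\tfrac14\mu^2D^2\big)D+\mu^2\big[QD+\tfrac12(DQ)\big].$$
Hence the remainder in eq. (13) is the decaying solution of
$$\mathcal PR=\tfrac18D^3Q+\tfrac34Q\,DQ . \tag{A2}$$

The retarded inverse $\mathcal K$ of $(1+\frac14\mu^2D^2)D$ has the kernel $1-\cos[2(\sigma-\sigma')/\mu]$. It commutes with $D$, and the kernels of $\mathcal K$ and $\mu D\mathcal K$ are both bounded by 2. The equation $\mathcal Pz=f$ reads
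$$z=\mathcal Kf-\mu(\mu D\mathcal K)(Qz)+\tfrac12\mu^2\mathcal K(z\,DQ).$$
It is solved by iteration, and its solution satisfies
$$|D^jz(s)|\le C\int_{-\infty}^s\big(|D^jf|+|D^j(Qz)|+|D^j(z\,DQ)|\big).$$
Gronwall's inequality, induction on $j$ and interpolation give, uniformly in $\mu\le1$,
$$|z|_j\le C_j\big(|f|_j+|w|_{j+d}|f|_0\big).$$
Applied to eq. (A2), this proves eq. (12) for $R$ with $p=0$.

The operator $\mathcal P$ is of third order with tame coefficients. The resolvent identity shows that $\mathcal P^{-1}$ is differentiable in $w$, with $\delta\mathcal P^{-1}=-\mathcal P^{-1}(\delta\mathcal P)\mathcal P^{-1}$. Each variation loses a fixed number of derivatives, which gives the cases $p=1,2$.

For the Hadamard property, take a second curve that agrees with $\tau$ for $s\ge0$ and is constant in the far past. In the static region, the associated state is the ground state of the nonzero modes, together with a smooth contribution of the constant mode. It is therefore Hadamard there. The Hadamard property propagates from a neighborhood of a Cauchy surface to the whole spacetime [16].

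All derivatives of $x$ are bounded uniformly in $\mu$. Iterating eq. (A1) therefore expands $x$ to any order in $\mu^2$, with coefficients that depend locally on $\tau$. So on $I$ the functions $X_k$ of the two states differ by $O(|k|^{-\infty})$, with all derivatives. Since
$$\chi_k(s)\bar\chi_k(s')=\sqrt{X_k(s)X_k(s')}\,\exp\Big(-i\int_{s'}^s\frac{ds''}{2\epsilon X_k}\Big),$$
the two-point functions differ by a smooth function. Our state is thus Hadamard. ∎

### B. The field energy controls the acceleration

We prove eq. (23). The idea is that, during one light-crossing time, the lattice of modes can be replaced by a continuum.

We use the time $\eta=s/\epsilon$. Put $\mathbf a=\epsilon^2u^{(j+2)}$ and $\Gamma_k=A_{k,j}u-n_k\cdot u^{(j+2)}$. Let $\theta$ be a unit vector in $\mathbf R^2$, let $p\ge\Lambda\ge20$, and let $k$ be the lattice point nearest to $p\theta$. Then
$$X_k^{-1}=2p\,\omega_\theta+O(1),\qquad X_k^{1/2}n_k=(2p\,\omega_\theta)^{-1/2}n_\theta+O(p^{-3/2}).$$
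With $Z=Z_{k,j}$, eq. (17a) becomes
$$\partial_\eta Z-2ip\,\omega_\theta Z=\frac{n_\theta\cdot\mathbf a}{2\sqrt{2p\,\omega_\theta}}+\frac{\epsilon^2}2X_k^{1/2}\Gamma_k+O\big(|Z|+p^{-3/2}|\mathbf a|\big). \tag{B1}$$

Let $\varphi$ be a translate of a fixed real bump function, supported in an $\eta$-interval $W$ of length one. With $\sigma=\int\omega_\theta\,d\eta$, define for all $p\ge0$
$$\mathcal I(p,\theta)=\int\varphi\,\omega_\theta^{-1/2}\,(n_\theta\cdot\mathbf a)\,e^{-2ip\sigma}d\eta .$$
This is the Fourier transform in $\sigma$ of a real function. Moreover $\int(n_\theta\cdot\mathbf a)^2d\theta\ge c|\mathbf a|^2$, because $n_\theta$ covers the unit circle and $\tau$ stays in a compact set. Plancherel's theorem gives
$$\int d\theta\int_0^\infty|\mathcal I|^2dp\ \ge\ c\int\varphi^2|\mathbf a|^2d\eta . \tag{B2}$$

For $p\ge\Lambda$, multiply eq. (B1) by $\varphi e^{-2ip\sigma}$ and integrate. The left-hand side becomes $-\int(\partial_\eta\varphi)Ze^{-2ip\sigma}$. In the $\Gamma_k$ term, one integration by parts gains a factor $1/p$. We obtain
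$$|\mathcal I|^2\le C\int_W\Big[p|Z|^2+p^{-2}\big(|\mathbf a|^2+\epsilon^4|\Gamma_k|^2+\epsilon^4|\dot\Gamma_k|^2\big)\Big]d\eta .$$
For $p\le\Lambda$, we write $\mathbf a=\partial_\eta(\epsilon u^{(j+1)})$ and integrate by parts:
$$|\mathcal I|^2\le C\Lambda^2\epsilon^2\int_W|u^{(j+1)}|^2d\eta .$$

We insert these bounds in eq. (B2), using $\iint|Z|^2p\,dp\,d\theta\le4\pi^2\sum_k|Z_{k,j}|^2$. We then multiply by the value of $e^{-2\gamma s}$ at the center of $W$ and integrate over the position of $W$. The weight varies by a bounded factor across $W$. With eq. (19), the result is
$$\epsilon^4\|u^{(j+2)}\|_0^2\le C\Big[E_j^2+\Lambda^{-1}\epsilon^4\big(\|u\|_{j+2}^2+\mathcal R_j^2\big)+\Lambda^3\epsilon^2\|u\|_{j+1}^2\Big].$$
A large fixed $\Lambda$ gives eq. (23). ∎

### C. A Nash–Moser lemma

The following statement and proof are essentially those of Saint Raymond [17]. We include the proof because we need the dependence on the constants.

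*Let $\mathcal F$ be twice continuously differentiable on $\{w\in H^\infty:\|w\|_d<\varrho\}$, where $\varrho\le1$. Let $\Psi(w)$ be a right inverse of $\mathcal F'(w)$. Assume*
$$[\mathcal F(w)]_j\le C_j(1+\|w\|_{j+d}), \tag{C1}$$
$$[\mathcal F'(w)u]_0\le C_0\|u\|_d,\qquad[\mathcal F''(w)(u,u)]_0\le C_0\|u\|_d^2, \tag{C2}$$
$$\|\Psi(w)f\|_j\le C_j\big([f]_j+\|w\|_{j+d}[f]_0\big). \tag{C3}$$
*If $[\mathcal F(0)]_0$ is small enough, then $\mathcal F$ has a zero with $\|w\|_j\le C_j'$ for all $j$. The threshold and the $C_j'$ depend only on $\gamma$, $d$, $\varrho$ and the $C_j$.*

*Proof.* Let $S_\theta$ be the Fourier cutoff at frequency $\theta$, conjugated by $e^{\gamma s}$. It satisfies
$$\|S_\theta u\|_{j+i}\le C\theta^i\|u\|_j,\qquad\|(1-S_\theta)u\|_j\le C\theta^{-i}\|u\|_{j+i}.$$
Take $\theta_0\ge2$, $\theta_{n+1}=\theta_n^{5/4}$ and $w_0=0$, and define
$$u_n=-\Psi(w_n)\mathcal F(w_n),\qquad w_{n+1}=w_n+S_{\theta_n}u_n .$$
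Put $M_{n,j}=1+\|w_n\|_{j+d}$. As long as the iterates stay in the ball, (C1) and (C3) give $\|u_n\|_j\le C_jM_{n,j}$ and $M_{n+1,j}\le C_j\theta_n^dM_{n,j}$. Therefore
$$\|u_n\|_j\le C_j^{\,n+1}\theta_n^{4d}\le C_j''\theta_n^{5d},$$
with constants independent of $\theta_0$.

Assume inductively that $[\mathcal F(w_n)]_0\le\theta_n^{-4}$. Then $\|u_n\|_0\le C\theta_n^{-4}$. Interpolation with a sufficiently high norm gives $\|u_n\|_j\le C_j\theta_n^{-3}$ for every $j$. For large $\theta_0$, the next iterate thus stays in the ball. Taylor's formula and (C2) give
$$[\mathcal F(w_{n+1})]_0\le C\big(\|(1-S_{\theta_n})u_n\|_d+\|u_n\|_d^2\big)\le C\theta_n^{-6}\le\theta_{n+1}^{-4}.$$
The induction starts if $[\mathcal F(0)]_0\le\theta_0^{-4}$. The iterates then converge in every $H^j$ to a zero of $\mathcal F$, with $\|w\|_j\le C_j\sum_n\theta_n^{-3}$. ∎

# References

[1] V. Moncrief, J. Math. Phys. **30** (1989), 2907; A. Hosoya and K. Nakao, Prog. Theor. Phys. **84** (1990), 739.

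[2] M. Seriu, Phys. Rev. **D53** (1996), 1889, gr-qc/9511046.

[3] A. Zhang, arXiv:2610.24905; B. Fornal, arXiv:2603.24669; A. Negro et al., arXiv:2603.12319.

[4] A. Herdegen, hep-th/0412132.

[5] N. Pinamonti, arXiv:1001.0864; N. Pinamonti and D. Siemssen, arXiv:1309.6303; P. Meda, N. Pinamonti and D. Siemssen, arXiv:2007.14665; E.-A. Kontou and P. Meda, arXiv:2612.37425.

[6] H. Gottschalk and D. Siemssen, arXiv:1809.03812.

[7] K. Sanders, Ann. Henri Poincaré **23** (2022), 1321.

[8] S. Galanda, P. Meda, S. Murro, N. Pinamonti and G. Schmid, arXiv:2604.01047.

[9] L. Parker and J. Z. Simon, gr-qc/9211002; É. É. Flanagan and R. M. Wald, gr-qc/9602052.

[10] V. Moretti, Commun. Math. Phys. **232** (2003), 189; Y. Décanini and A. Folacci, Phys. Rev. **D78** (2008), 044025.

[11] R. S. Hamilton, Bull. Amer. Math. Soc. **7** (1982), 65.

[12] P. A. M. Dirac, Proc. Roy. Soc. **A167** (1938), 148.

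[13] H. Iwaniec, *Spectral Methods of Automorphic Forms* (2nd ed., American Mathematical Society, 2002), Chapter 3.

[14] G. A. Hedlund, Bull. Amer. Math. Soc. **45** (1939), 241.

[15] C. Lüders and J. E. Roberts, Commun. Math. Phys. **134** (1990), 29.

[16] S. A. Fulling, M. Sweeny and R. M. Wald, Commun. Math. Phys. **63** (1978), 257; H. Sahlmann and R. Verch, Rev. Math. Phys. **13** (2001), 1203.

[17] X. Saint Raymond, Enseign. Math. **35** (1989), 217.
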